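\documentclass[runningheads]{llncs}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\def\Pr{\mathrm{Pr}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\sched}{\mathfrak{S}}
\newcommand{\tsched}{\mathfrak{T}}
\newcommand{\Act}{\mathit{Act}}
\newcommand{\init}{\mathsf{init}}
\newcommand{\Eff}{\mathsf{Eff}}
\newcommand{\eff}{\mathsf{eff}}
\newcommand{\noeff}{\mathsf{noeff}}
\newcommand{\tp}{\mathsf{tp}}
\newcommand{\fp}{\mathsf{fp}}
\newcommand{\fn}{\mathsf{fn}}
\newcommand{\tn}{\mathsf{tn}}
\newcommand{\TP}{\mathit{TP}}
\newcommand{\FP}{\mathit{FP}}
\newcommand{\FN}{\mathit{FN}}
\newcommand{\TN}{\mathit{TN}}
\newcommand{\recall}{\mathit{recall}}
\newcommand{\covrat}{\mathit{covrat}}
\newcommand{\fscore}{\mathit{fscore}}
\newcommand{\pay}{\mathit{pay}}
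\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Until}{\,\mathrm{U}\,}
\newcommand{\PTIME}{\mathrm{P}}
\newcommand{\NP}{\mathrm{NP}}
\newcommand{\coNP}{\mathrm{coNP}}
\newcommand{\SigmaTwo}{\Sigma_2^{\mathrm{P}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ende}{\hfill$\lhd$}

\begin{document}

\title{The complexity of probability-raising causality in Markov decision processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{The complexity of probability-raising causality in MDPs}
\institute{}
\maketitle

\begin{abstract}
We determine the complexity of checking and optimizing probability-raising causes in Markov decision processes. Deciding whether a set of states is a global cause is coNP-complete, already for two cause states in an acyclic model whose only randomness consists of fair coin flips. The threshold problems for the recall, the coverage ratio and the f-score of global causes are $\SigmaTwo$-complete. For strict causes they are NP-complete, which corrects earlier upper bounds. Those bounds remain valid for a closely related class of causes, for which we improve the f-score bound from $\NP\cap\coNP$ to polynomial time.
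\end{abstract}

\section{Introduction}

A probabilistic model checker reports how likely a system is to fail. It does not say which parts of the system bring the failure about. One way to answer the second question is the \emph{probability-raising (PR) principle} \cite{Reichenbach56,Suppes70}, which asks two things of a cause:
\begin{description}
\item[(C1)] the effect is more likely given the cause than it is unconditionally, and
\item[(C2)] the cause precedes the effect.
\end{description}
Baier, Funke, Piribauer and Ziemek \cite{BFPZ22} carried this principle over to Markov decision processes (MDPs). Causes and effects are sets of states, and (C1) has to hold under every scheduler that reaches the cause. A \emph{global} (GPR) cause satisfies (C1) as a set, and a \emph{strict} (SPR) cause satisfies it at each of its states. Causes are compared by their worst-case recall, coverage ratio or f-score.

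The complexity of the basic problems for these notions has been known only in part. Checking a GPR cause was shown to be in PSPACE in \cite{BFPZ22} and in coNP in the journal version \cite{BPZ24}, with no hardness result. Deciding whether some GPR cause meets a quality threshold was known to be NP-hard and in $\SigmaTwo$. For the f-score of SPR causes, the stated bound was $\NP\cap\coNP$.

The difficulty with lower bounds is that the GPR condition is a single quadratic inequality in a constant number of reachability probabilities. Such inequalities are hard to solve over arbitrary polytopes \cite{PV91,Matsui96}. Here, however, the polytope must consist of the probability vectors that the schedulers of an MDP achieve, and no side constraints can be added.

\begin{table}[t]
\caption{Complexity of checking a cause and of the threshold problems. Previous bounds are from \cite{BFPZ22,BPZ24}. The entries marked $*$ were stated for SPR causes, but their proofs apply to pointwise SPR causes (Section~\ref{sec:examples}).}
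\label{tab:results}
\centering
\small
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{l@{\ \ }l||c|c|c}
 & & check a cause & recall, covratio & f-score\\
\hline\hline
GPR & previous & $\in\coNP$ & NP-hard, $\in\SigmaTwo$ & NP-hard, $\in\SigmaTwo$\\
 & here & \textbf{coNP-complete} & $\SigmaTwo$\textbf{-complete} & $\SigmaTwo$\textbf{-complete}\\
\hline
SPR & here & $\in\PTIME$ & \textbf{NP-complete} & \textbf{NP-complete}\\
\hline
pointwise & previous & $\in\PTIME^{*}$ & $\in\PTIME^{*}$ & $\in(\NP\cap\coNP)^{*}$\\
SPR & here & & & $\in$ \textbf{P}
\end{tabular}
\end{table}

\medskip\noindent\textbf{Contributions.}
We close all of these gaps. Checking a GPR cause is coNP-complete (Section~\ref{sec:check-GPR}). This holds for causes with two states, whereas singletons can be checked in polynomial time. The proof builds an MDP whose schedulers range over a Klee--Minty cube and whose deterministic choices lie on a parabola. An extension of the construction shows that all three threshold problems for GPR causes are $\SigmaTwo$-complete (Section~\ref{sec:opt-GPR}).

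For strict causes, the results of \cite{BFPZ22} rely on a characterization that fails in the presence of nondeterminism (Section~\ref{sec:examples}). We repair the polynomial-time check (Section~\ref{sec:check-SPR}) and show that the threshold problems are in fact NP-complete (Section~\ref{sec:opt-SPR}). For both GPR and SPR causes, it is already hard to tell whether the optimal quality is zero. We call the sets described by that characterization \emph{pointwise} SPR causes, and we compute an f-score-optimal one in polynomial time (Section~\ref{sec:opt-pointwise}). Table~\ref{tab:results} collects the results. Routine proofs are deferred to the appendix.

\section{Preliminaries}

Our notation follows \cite{BFPZ22}; see \cite{Puterman} for background. An \emph{MDP} $\cM=(S,\Act,P,\init)$ has finite sets of states and actions, an initial state, and transition probabilities $P(s,\alpha,s')$ for the actions $\alpha$ enabled in $s$. Probabilities are rationals written in binary. States without enabled actions are \emph{terminal}. A \emph{scheduler} assigns to each finite path a distribution over the actions enabled in its last state. It is \emph{MD} if it is deterministic and depends only on that state.

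We write $\Pr^{\sched}$ for the measure on maximal paths from $\init$ under a scheduler $\sched$. The event $\Diamond C$ says that the set $C$ is visited, and $(\neg C)\Until c$ says that $c$ is visited with no earlier visit to $C$. The minimal and maximal probabilities to reach a set are computable in polynomial time, and each is attained from all states by a single MD-scheduler. An \emph{end component} is a strongly connected sub-MDP with at least one state-action pair.

Our reductions for GPR causes start from subset sum, written with signs. An instance consists of integers $g_1,\dots,g_n,t$ with $n\geq1$. A \emph{solution} is a vector $\xi\in\{-1,1\}^n$ with $\sum_i g_i\xi_i=t$. Deciding whether there is a solution is NP-complete \cite{GJ79}. In \emph{generalized subset sum}, we are also given $k\leq n$ and ask whether some $\xi\in\{-1,1\}^k$ has no extension to a solution. This problem is $\SigmaTwo$-complete \cite{BKLPR02,SU02}. The usual versions with $x_i\in\{0,1\}$ are turned into these by substituting $x_i=(1+\xi_i)/2$ and doubling the equation.

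\section{Strict and global probability-raising causes}
\label{sec:causes}

Let $\cM$ be an MDP in which all states are reachable, and let $\Eff\subseteq S\setminus\{\init\}$ be a nonempty set of terminal states. We write $w_s^{\min}$ and $w_s^{\max}$ for the minimal and maximal probability to reach $\Eff$ from $s$.

\begin{definition}[GPR and SPR causes \cite{BFPZ22}]
\label{def:causes}
For a nonempty set $C\subseteq S\setminus\Eff$, consider the following conditions.
\begin{description}
\item[(M)] For every $c\in C$, some scheduler $\sched$ has $\Pr^{\sched}((\neg C)\Until c)>0$.
\item[(G)] $\Pr^{\sched}(\Diamond\Eff\mid\Diamond C)>\Pr^{\sched}(\Diamond\Eff)$ for all $\sched$ with $\Pr^{\sched}(\Diamond C)>0$.
\item[(S)] $\Pr^{\sched}(\Diamond\Eff\mid(\neg C)\Until c)>\Pr^{\sched}(\Diamond\Eff)$ for all $c\in C$ and all $\sched$ with $\Pr^{\sched}((\neg C)\Until c)>0$.
\end{description}
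The set $C$ is a \emph{GPR cause} if (M) and (G) hold, and an \emph{SPR cause} if (M) and (S) hold.
\end{definition}

Every SPR cause is a GPR cause, and the two notions agree for singletons \cite[Section~3.1]{BFPZ22}.

\subsection{Examples and simple properties}
\label{sec:examples}

Given $C$ and $\sched$, let $\tp$, $\fp$, $\fn$ and $\tn$ be the probabilities of the events $\Diamond C\wedge\Diamond\Eff$, $\Diamond C\wedge\neg\Diamond\Eff$, $\neg\Diamond C\wedge\Diamond\Eff$ and $\neg\Diamond C\wedge\neg\Diamond\Eff$, respectively. As they sum to $1$, we have
\begin{equation}
\label{eq:Delta}
\Delta^{\sched}(C)\ :=\ \Pr^{\sched}(\Diamond C)\cdot\Pr^{\sched}(\Diamond\Eff)-\tp\ =\ \fp\cdot\fn-\tp\cdot\tn .
\end{equation}
Condition (G) says that $\Delta^{\sched}(C)<0$ whenever $\Pr^{\sched}(\Diamond C)>0$.

\begin{remark}
\label{rem:excluded}
In all our constructions, $\Eff=\{\eff\}$ and every maximal path ends in $\eff$ or in one further terminal state $\noeff$. Then no GPR or SPR cause contains $\init$ or $\noeff$, since otherwise $\tn=0$ and $\Delta^{\sched}(C)\geq0$ for all $\sched$. \Ende
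\end{remark}

Let $\cC$ be the set of states $c$ such that $\{c\}$ is an SPR cause.

\begin{definition}[Pointwise SPR cause]
A \emph{pointwise SPR cause} is a nonempty subset of $\cC$ that satisfies (M).
\end{definition}

The appendix of \cite{BFPZ22} states that the SPR causes are exactly these sets. This is true in Markov chains, where both notions require (M) and $w_c^{\min}>\Pr(\Diamond\Eff)$ for all $c\in C$. It is false in MDPs.

\begin{example}[A pointwise SPR cause that is not an SPR cause]
\label{ex:counter}
Let $\init$ move to $c$, $d$ and $\noeff$ with probabilities $\frac1{10}$, $\frac7{10}$ and $\frac15$. State $d$ moves to $c$. State $c$ has two actions, which lead to $\eff$ with probability $\frac12$ and $1$, respectively, and to $\noeff$ otherwise. A scheduler determines the conditional effect probabilities $u_c,u_d\in[\frac12,1]$ given that the first step goes to $c$ or to $d$. All such pairs are possible, and $\Pr^{\sched}(\Diamond\Eff)=(u_c+7u_d)/10$.

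The set $\{c\}$ is an SPR cause, because $c$ is visited with probability $\frac45$ and precedes every effect. The set $\{d\}$ is an SPR cause because $3u_d>u_c$. So $C=\{c,d\}$ is a pointwise SPR cause. But $u_c=\frac12$ and $u_d=1$ give
\[
\Pr^{\sched}(\Diamond\Eff\mid(\neg C)\Until c)=\tfrac12<\tfrac34=\Pr^{\sched}(\Diamond\Eff).
\]
Hence $C$ violates (S). \Ende
\end{example}

In this example, $C$ is the canonical cause of \cite[Section~5.3]{BFPZ22}, which therefore need not be an SPR cause. The example also shows that, for (S), one may not restrict attention to schedulers that minimize the effect probability after \emph{every} cause state, as is done in \cite[Section~4]{BFPZ22}. That restriction is sound for (G), for singletons and for the quality measures, and we use results of \cite{BFPZ22,BPZ24} on causes only in those cases.

The optimization results that \cite{BFPZ22} states for SPR causes concern pointwise SPR causes. These are still causes in the global sense (see Appendix~\ref{app:causes}).

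\begin{lemma}
\label{lem:pointwise}
We have $w_c^{\min}>0$ for all $c\in\cC$, and every pointwise SPR cause is a GPR cause.
\end{lemma}

\subsection{Related work}

The closest work is \cite{BFPZ22} and its journal version \cite{BPZ24}, from which we take the upper bounds for GPR causes. Oura and Ito \cite{OI25} study SPR causes in uncertain parametric MDPs, and their algorithms work with subsets of $\cC$ that satisfy (M). Baier et al.\ \cite{BKPZ25} consider individual schedulers that satisfy a PR condition. Our construction also gives a lower bound for the existence of such a scheduler (Remark~\ref{rem:variants}).

Pardalos and Vavasis \cite{PV91} proved that quadratic programming with one negative eigenvalue is NP-hard, and Matsui \cite{Matsui96} did the same for minimizing a product of two linear functions. The former result is mentioned in \cite{BFPZ22} as a hint that GPR checking may be hard. From these papers we take the idea of enforcing discrete choices by a quadratic form of low rank. Their polytopes, however, do not come from MDPs. Subset sum was also used by Mannor and Tsitsiklis \cite{MT11} for mean-variance problems in MDPs. There the numbers are rewards accumulated along a path, which a reachability property cannot record.

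The polytope we use is a variant of the Klee--Minty cube \cite{KM72}. G\"artner et al.\ \cite{GHOT13} showed that this cube has a planar projection with exponentially many vertices. Bach et al.\ \cite{BDHM25} use polytopes whose vertices project onto a parabola to bound the running time of the active-set method from below. Our contribution is to realize such a polytope by an MDP and to couple it with the GPR condition. Finally, Section~\ref{sec:opt-pointwise} adapts the known fact that policy iteration for optimal stopping needs only linearly many rounds \cite{BMZ09,RW12}.

\section{Checking the PR conditions}
\label{sec:check}

Condition (M) is a graph property and can be tested in polynomial time. We therefore concentrate on (S) and (G).

\subsection{Checking the strict probability-raising condition}
\label{sec:check-SPR}

Example~\ref{ex:counter} suggests how to refute (S) at $c$: minimize the effect probability if $c$ is the first cause state visited, and maximize it if another cause state comes first.

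For $c\in C$, let $\cM_{C,c}$ be obtained from $\cM$ by replacing the actions of each $d\in C$ with a single new action. This action leads to a fixed effect state with probability $w_d^{\min}$ if $d=c$, and with probability $w_d^{\max}$ if $d\neq c$. Otherwise it leads to a fresh terminal state outside $\Eff$. Unreachable states are discarded.

\begin{lemma}
\label{lem:SPR}
Let $C$ satisfy (M). Then $C$ is an SPR cause in $\cM$ if and only if $\{c\}$ is an SPR cause in $\cM_{C,c}$ for every $c\in C$.
\end{lemma}

The proof is in Appendix~\ref{app:check}. Whether a singleton is an SPR cause can be decided in polynomial time \cite[Section~4.1]{BFPZ22}. So the complexity stated there for general sets is correct, once the test is applied to $\cM_{C,c}$.

\begin{corollary}
\label{cor:SPR}
Whether a given set is an SPR cause is decidable in polynomial time.
\end{corollary}

\subsection{Checking the global probability-raising condition}
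\label{sec:check-GPR}

The main result of this section is the following.

\begin{theorem}[Checking GPR causes]
\label{thm:coNP}
Deciding whether a given set $C$ is a GPR cause is coNP-complete. It is coNP-hard even if $|C|=2$, $|\Eff|=1$, the MDP is acyclic, each state has at most two actions, and all positive transition probabilities are $\frac12$ or $1$.
\end{theorem}

Membership in coNP is proved in \cite{BPZ24}. For hardness, we first express subset sum as one quadratic inequality over a cube. We then write this inequality in the form \eqref{eq:Delta}, and finally realize it by an MDP.

Fix an instance $g_1,\dots,g_n,t$. Let $\Gamma=1+|t|+\sum_i|g_i|$, let $\eps$ be the largest power of $\frac12$ with $\eps\leq 1/(16\Gamma)$, and put
\[
\mu=\eps^n,\qquad \delta=2^{-2n-12}.
\]

\paragraph{\bf A cube whose vertices lie on a parabola.}
For $y\in\mathbb{R}^n$, put $y_0=0$ and $p_i=\frac12+\eps y_{i-1}$. Define
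\[
\cK=\{\,y\in\mathbb{R}^n : |y_i|\leq p_i \text{ for } i=1,\dots,n\,\}.
\]
By induction, every $y\in\cK$ satisfies $|y_i|\leq1$ and $|p_i-\frac12|\leq\eps\leq\frac1{16}$. Each $\xi\in\{-1,1\}^n$ determines a vertex $y^{\xi}$ of $\cK$ by the recursion $y_i=\xi_ip_i$. Let
\[
L(y)=\sum_{i=1}^n\eps^{2(n-i)}\bigl(\tfrac14+\eps y_{i-1}\bigr),
\qquad
D(y)=\sum_{i=1}^n\eps^{2(n-i)}\bigl(p_i^2-y_i^2\bigr).
\]
The function $L$ is affine. Every term of $D$ is nonnegative on $\cK$, and $D(y^\xi)=0$. Since $p_i^2=\frac14+\eps y_{i-1}+\eps^2y_{i-1}^2$, the difference telescopes:
\[
L(y)-D(y)=\sum_{i=1}^n\eps^{2(n-i)}\bigl(y_i^2-\eps^2y_{i-1}^2\bigr)=y_n^2 .
\]
Thus a single square detects whether $y$ is a vertex. A second square will test the subset sum equation. Define the affine functions
\[
Z(y)=\mu\Bigl(2\sum_{i=1}^n g_iy_i-t\Bigr),\qquad Y(y)=\frac{\mu^2}{4}-L(y),
\]
and let
\begin{equation}
\label{eq:Q}
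Q(y)\ =\ y_n^2-Z(y)^2+Y(y)\ =\ \frac{\mu^2}{4}-D(y)-Z(y)^2 .
\end{equation}
In particular, $Q\leq\frac14$ on $\cK$. We write $\sgn(y)$ for the vector of signs of $y$, where $0$ counts as positive.

\begin{lemma}
\label{lem:Q}
\begin{enumerate}
\item[(a)] If $\xi$ is a solution, then $Q(y^\xi)>0$.
\item[(b)] If $y\in\cK$ and $Q(y)\geq0$, then $\sgn(y)$ is a solution.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) For $y=y^\xi$ we have $D(y)=0$ and $|2y_i-\xi_i|=|2p_i-1|\leq2\eps$. Hence $|Z(y)|\leq2\eps\Gamma\mu\leq\mu/8$, and $Q(y)>0$ by \eqref{eq:Q}.

(b) By \eqref{eq:Q}, $|Z(y)|\leq\mu/2$ and $D(y)\leq\eps^{2n}/4$. The latter gives $p_i^2-y_i^2\leq\eps^{2i}/4\leq\eps/4$ for every $i$. As $p_i+|y_i|\geq\frac14$, we get $0\leq p_i-|y_i|\leq\eps$. So $\xi=\sgn(y)$ satisfies $|2y_i-\xi_i|\leq4\eps$, and
\[
\Bigl|\sum_i g_i\xi_i-t\Bigr|\ \leq\ \frac{|Z(y)|}{\mu}+4\eps\Gamma\ \leq\ \frac34 .
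\]
The left-hand side is an integer, so it is $0$. \qed
\end{proof}

\paragraph{\bf From $Q$ to the GPR condition.}
Consider the four affine functions
\begin{align*}
\TP&=\tfrac14+\delta y_n-\delta^2Y, & \FP&=\tfrac14+\delta Z+\delta^2Y,\\
\TN&=\tfrac14-\delta y_n-\delta^2Y, & \FN&=\tfrac14-\delta Z+\delta^2Y.
\end{align*}
They sum to $1$ and satisfy
\begin{equation}
\label{eq:det}
\FP\cdot\FN-\TP\cdot\TN
=\bigl(\tfrac14+\delta^2Y\bigr)^2-\delta^2Z^2-\bigl(\tfrac14-\delta^2Y\bigr)^2+\delta^2y_n^2
=\delta^2Q .
\end{equation}
It remains to find an MDP in which they are the values of $\tp,\fp,\fn,\tn$.

The construction has a parameter $w\in\{0,\frac13\}$. We use $w=0$ here and $w=\frac13$ in Section~\ref{sec:opt-GPR}. Put
\[
F^a=\TP-\frac{w}{1-w}\,\FP,\qquad F^b=\frac{1}{1-w}\,\FP,\qquad F^{\eff}=\FN,
\]
and write $F^q(y)=F^q_0+\sum_{i=1}^nF^q_iy_i$ for $q\in\{a,b,\eff\}$.

\paragraph{\bf The MDP $\cN_w$.}
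The states are $\init,a,b,\eff,\noeff$ and the \emph{ladder states} $u_i,v_i$ for $1\leq i\leq n$. The states $u_i$ and $v_i$ form \emph{level} $i$. The states $\eff$ and $\noeff$ are terminal, and $\Eff=\{\eff\}$. In the following list, all remaining probability goes to $\noeff$.
\begin{itemize}
\item State $a$ moves to $\eff$ with probability $1$, and $b$ moves to $\eff$ with probability $w$.
\item State $\init$ has one action $\alpha$. It leads to $u_1$ and to $v_1$ with probability $\frac1{16}$ each, and to $q\in\{a,b,\eff\}$ with probability $F^q_0-4n\delta$.
\item State $u_i$ has the two actions $\sigma=1$ and $\sigma=-1$, and $v_i$ has the single action $\sigma=0$. On level $i$, action $\sigma$ leads to $q\in\{a,b,\eff\}$ with probability
\[
2^{i+2}\,(4\delta+\sigma F^q_i).
\]
If $i<n$, it also leads to $u_{i+1}$ with probability $\frac12(\frac12+\sigma\eps)$ and to $v_{i+1}$ with probability $\frac12(\frac12-\sigma\eps)$.
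\end{itemize}
The following estimates are verified in Appendix~\ref{app:check}.

\begin{lemma}
\label{lem:estimates}
$\cN_w$ is a well-defined acyclic MDP and is computable in polynomial time. Moreover:
\begin{enumerate}
\item[(a)] $\delta\leq4\delta+\sigma F^q_i\leq7\delta$ for all $q$, $\sigma$ and $i\geq1$;
\item[(b)] $P(\init,\alpha,q)\geq\frac19$ for $q\in\{a,b,\eff\}$, and $P(\init,\alpha,b)\geq\frac14$ if $w=\frac13$;
\item[(c)] $|\TP(y)+\FN(y)-\frac12|\leq2\delta$ for $y\in\cK$.
\end{enumerate}
\end{lemma}

Every action on a level $i<n$ leads to the next level with probability $\frac12$. So level $i$ is reached with probability $2^{-i-2}$ under every scheduler. Given a scheduler, let $f_i^\sigma$ be the conditional probability that $\sigma$ is taken on level $i$, given that this level is reached. The \emph{vector of the scheduler} is defined by $y_i=f_i^{1}-f_i^{-1}$.

\begin{lemma}
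\label{lem:realize}
Let $\sched$ be a scheduler for $\cN_w$ with vector $y$. Then $f_i^1+f_i^{-1}=p_i$ for all $i$, and $y\in\cK$. For $C=\{a,b\}$ we have
\[
(\tp,\fp,\fn,\tn)=(\TP(y),\FP(y),\FN(y),\TN(y))
\quad\text{and}\quad
\Delta^{\sched}(C)=\delta^2Q(y).
\]
The MD-scheduler that takes $\xi_i$ in $u_i$ has the vector $y^\xi$.
\end{lemma}

\begin{proof}
The sum $f_i^1+f_i^{-1}$ is the conditional probability of visiting $u_i$, given that level $i$ is reached. It equals $\frac12=p_1$ for $i=1$. For $i>1$ it equals
\[
\sum_\sigma f_{i-1}^\sigma\bigl(\tfrac12+\sigma\eps\bigr)=\tfrac12+\eps y_{i-1}=p_i .
\]
This gives $y\in\cK$ and the claim on MD-schedulers.

The probability of taking a transition from level $i$ to $q\in\{a,b,\eff\}$ is $\sum_\sigma f_i^\sigma(4\delta+\sigma F_i^q)=4\delta+F_i^qy_i$. We sum over $i$ and add the transition from $\init$. This shows that $q$ is the first visited state of $\{a,b,\eff\}$ with probability $F^q(y)$. Hence $\tp=F^a+wF^b=\TP$, $\fp=(1-w)F^b=\FP$ and $\fn=\FN$. Both quadruples sum to $1$, so $\tn=\TN$. Now apply \eqref{eq:Delta} and \eqref{eq:det}. \qed
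\end{proof}

\begin{proof}[of Theorem~\ref{thm:coNP}]
In $\cN_0$, the set $C=\{a,b\}$ satisfies (M) and is reached with positive probability under every scheduler. If the instance has a solution, then by Lemmas~\ref{lem:Q}(a) and~\ref{lem:realize} some MD-scheduler has $\Delta^{\sched}(C)>0$. If it has none, then by Lemmas~\ref{lem:Q}(b) and~\ref{lem:realize} all schedulers have $\Delta^{\sched}(C)<0$. So $C$ is a GPR cause if and only if there is no solution.

All probabilities in $\cN_0$ have finite binary expansions of polynomial length. We replace each distribution by a binary tree of fair coin flips, in which a successor gets a leaf at depth $j$ exactly if the $j$-th binary digit of its probability is $1$ \cite{KY76}. The trees have polynomial size, and their new states have a single action. The probabilities of moving between the old states are unchanged, so the proof of Lemma~\ref{lem:realize} still applies. \qed
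\end{proof}

\begin{remark}[Variants of the GPR condition]
\label{rem:variants}
The inequalities in this proof are strict in both cases. So coNP-hardness persists if (G) is relaxed to a non-strict inequality, or if it is required only for MD-schedulers. Taking $\{\noeff\}$ as the effect set reverses the sign of $\Delta^{\sched}(C)$. Hence it is NP-hard to decide whether \emph{some} scheduler satisfies the inequality in (G), that is, whether a GPR policy in the sense of \cite{BKPZ25} exists. \Ende
\end{remark}

\section{Quality and optimality of causes}
\label{sec:quality}

\subsection{Quality measures and threshold problems}

The quality measures of \cite{BFPZ22} under a scheduler $\sched$ are
\[
\recall^{\sched}(C)=\frac{\tp}{\tp+\fn},\quad
\covrat^{\sched}(C)=\frac{\tp}{\fn},\quad
\fscore^{\sched}(C)=\frac{2\,\tp}{2\,\tp+\fp+\fn}.
\]
A quotient $0/0$ is undefined, and a positive number divided by $0$ is $\infty$. The values $\recall(C)$, $\covrat(C)$ and $\fscore(C)$ are the infima over all schedulers for which the quotient is defined. For a given GPR cause, all three are computable in polynomial time \cite[Section~5.2]{BFPZ22}. Two observations let us treat them together:
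\begin{description}
\item[(Q1)] If $\tp\geq\eta$ under all schedulers, then all three measures of $C$ are at least $\eta$.
\item[(Q2)] If some scheduler avoids $C$ and reaches $\Eff$ with positive probability, then all three measures of $C$ are $0$.
\end{description}
The \emph{threshold problem} for a class of causes and a measure asks, given $\cM$, $\Eff$ and a rational $\vartheta$, whether some cause of the class has quality at least $\vartheta$. The complexity classifications below also hold for ``greater than $\vartheta$''.

\subsection{Optimal GPR causes}
\label{sec:opt-GPR}

\begin{theorem}
\label{thm:Sigma2}
The threshold problems for the recall, the coverage ratio and the f-score of GPR causes are $\SigmaTwo$-complete. Even for acyclic MDPs, it is $\SigmaTwo$-hard to distinguish between the following cases:
\begin{enumerate}
\item[(i)] for some GPR cause, all three measures are at least $\frac1{24}$;
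\item[(ii)] for every GPR cause, all three measures are $0$.
\end{enumerate}
\end{theorem}

Consequently, unless $\SigmaTwo=\PTIME^{\NP}$, no polynomial-time algorithm approximates the optimal quality within any factor, even with an NP oracle.

\begin{proof}
Membership is known \cite{BPZ24}: guess $C$, compute its quality, and check the GPR condition in coNP. For hardness, let $g_1,\dots,g_n,t,k$ be an instance of generalized subset sum. The cause will choose the first $k$ signs, and the scheduler will try to complete them to a solution. We modify $\cN_{1/3}$ as follows.
\begin{itemize}
\item For $i\leq k$ and $\sigma=\pm1$, we add a state $\ell_{i,\sigma}$. Like $b$, it moves to $\eff$ with probability $\frac13$ and to $\noeff$ otherwise. The transition from $u_i$ to $b$ under action $\sigma$ is redirected to $\ell_{i,\sigma}$.
\item We add \emph{test actions} $\tau_0,\dots,\tau_k$ to $\init$. Action $\tau_0$ leads to $b$ with probability $\frac14$. For $i\geq1$, action $\tau_i$ leads to $\ell_{i,1}$ and to $\ell_{i,-1}$ with probability $\frac18$ each. The remaining probability $\frac34$ goes to $\noeff$.
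\end{itemize}
For $\xi\in\{-1,1\}^k$, let $C_\xi=\{a,b,\ell_{1,\xi_1},\dots,\ell_{k,\xi_k}\}$. This set satisfies (M).

Consider first a scheduler $\sched$ that takes $\alpha$ with probability $1$. Let $y$ be its vector, let $e=\Pr^{\sched}(\Diamond\Eff)$, and let $m$ be the probability of visiting one of the states $\ell_{i,-\xi_i}$. Since the new states behave like $b$, Lemma~\ref{lem:realize} gives
\[
e=\TP+\FN,\qquad \Pr^{\sched}(\Diamond C_\xi)=\TP+\FP-m,\qquad \tp=\TP-\tfrac m3,
\]
where the functions are evaluated at $y$. Therefore
\begin{equation}
\label{eq:mismatch}
\Delta^{\sched}(C_\xi)=\delta^2Q(y)-m\bigl(e-\tfrac13\bigr).
\end{equation}
By Lemma~\ref{lem:estimates}, we have $e-\frac13\geq\frac18$ and $m\geq\delta\sum_{i\leq k}f_i^{-\xi_i}$.

\paragraph{Claim 1.} If $\xi\in\{-1,1\}^k$ has no extension to a solution, then $C_\xi$ witnesses (i).

\smallskip\noindent\emph{Proof of Claim 1.}
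Let $\sched$ take $\alpha$ with probability $1$, and suppose that $\Delta^{\sched}(C_\xi)\geq0$. By \eqref{eq:mismatch}, $Q(y)\geq0$, so $\sgn(y)$ is a solution. Since $Q(y)\leq\frac14$, we also get $m\leq2\delta^2$, and thus $f_i^{-\xi_i}\leq2\delta$ for $i\leq k$. Then $\xi_iy_i=p_i-2f_i^{-\xi_i}>0$. So $\sgn(y)$ extends $\xi$, a contradiction. Hence $\Delta^{\sched}(C_\xi)<0$. By Lemma~\ref{lem:estimates}, such a scheduler also satisfies $\Pr^{\sched}(\Diamond C_\xi)\geq\frac14$, $e\geq\frac13$ and $\tp\geq\frac19$.

Next, let $\sched$ take only test actions. Then $r=\Pr^{\sched}(\Diamond C_\xi)$ lies in $[\frac18,\frac14]$, the effect probability is $\frac1{12}$, and $\tp=r/3\geq\frac1{24}$. So $\Delta^{\sched}(C_\xi)=r(\frac1{12}-\frac13)<0$.

An arbitrary scheduler $\sched$ is a mixture of a scheduler of the first kind, with some weight $\lambda$, and one of the second kind. Let $r_j$, $e_j$ and $\Delta_j$ for $j=1,2$ be their cause probabilities, effect probabilities and values of $\Delta$. Expanding \eqref{eq:Delta} yields
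\[
\Delta^{\sched}(C_\xi)=\lambda\Delta_1+(1-\lambda)\Delta_2-\lambda(1-\lambda)(r_1-r_2)(e_1-e_2).
\]
This is negative, as $r_1\geq r_2$ and $e_1\geq e_2$. So $C_\xi$ is a GPR cause. Moreover, $\tp\geq\frac1{24}$ under all schedulers, and (Q1) applies.

\paragraph{Claim 2.} If every $\xi\in\{-1,1\}^k$ extends to a solution, then (ii) holds.

\smallskip\noindent\emph{Proof of Claim 2.}
Let $C$ be a GPR cause. By Remark~\ref{rem:excluded}, it contains neither $\init$ nor $\noeff$. If some test action has no successor in $C$, then (Q2) applies. So suppose that every test action has a successor in $C$. Then $b\in C$, and there is $\xi\in\{-1,1\}^k$ with $\ell_{i,\xi_i}\in C$ for all $i\leq k$. We derive a contradiction.

Extend $\xi$ to a solution, and let $\sched$ be the MD-scheduler that takes $\alpha$ and then follows this solution. It reaches $C$ with positive probability. It never visits a state $\ell_{i,-\xi_i}$, so we may disregard these states. By \eqref{eq:mismatch} and Lemma~\ref{lem:Q}(a), $\Delta^{\sched}(C_\xi)>0$. We show that $\Delta^{\sched}(C)\geq\Delta^{\sched}(C_\xi)$, which contradicts (G).

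For sets $C_1\subseteq C_2$ and the event $H=\Diamond C_2\wedge\neg\Diamond C_1$, equation \eqref{eq:Delta} gives
\begin{equation}
\label{eq:diff}
\Delta^{\sched}(C_2)-\Delta^{\sched}(C_1)=e\cdot\Pr^{\sched}(H)-\Pr^{\sched}(H\wedge\Diamond\Eff).
\end{equation}
Let $C'$ be $C$ without its ladder states. Then $C'$ is $C_\xi$ or $C_\xi\setminus\{a\}$. As $a$ surely leads to $\eff$, \eqref{eq:diff} shows that $\Delta^{\sched}(C')\geq\Delta^{\sched}(C_\xi)$. If $C=C'$, we are done.

Otherwise, $C$ contains a ladder state. Since $\frac14\leq p_i\leq\frac34$, that state is visited with probability at least $2^{-n-4}$. By Lemma~\ref{lem:estimates}(a), the probability of leaving the ladder to a state other than $\noeff$ is at most $\rho=21n\delta$, and $4\rho\leq2^{-n-4}$. All other paths through the ladder avoid both $C'$ and $\eff$. For $C_1=C'$ and $C_2=C$, we thus have $\Pr^{\sched}(H)\geq3\rho$ and $\Pr^{\sched}(H\wedge\Diamond\Eff)\leq\rho$. As $e\geq\frac13$, \eqref{eq:diff} gives $\Delta^{\sched}(C)\geq\Delta^{\sched}(C')$. This proves Claim~2 and the theorem. \qed
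\end{proof}

\subsection{Optimal SPR causes}
\label{sec:opt-SPR}

Example~\ref{ex:counter} shows that two states of $\cC$ can exclude each other from an SPR cause. Such conflicts suffice to encode satisfiability.

\begin{theorem}
\label{thm:SPR}
The threshold problems for the recall, the coverage ratio and the f-score of SPR causes are NP-complete. For each measure, it is NP-hard to decide whether some SPR cause has positive quality, even in MDPs whose paths have at most three transitions.
\end{theorem}

\begin{proof}
For membership, guess $C$, apply Corollary~\ref{cor:SPR} and compute the quality of $C$.

For hardness, take a CNF formula over $x_1,\dots,x_n$ with at most three literals per clause. By adding a fresh variable, we may assume that one clause is the unit clause $x_1$. The MDP has the states $\init$, $\eff$, $\noeff$ and the literals $x_j,\bar x_j$, with $\Eff=\{\eff\}$. Let $\pi=2/(4n-1)$, so that
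\[
\bigl(n-\tfrac12\bigr)\pi\ <\ \tfrac12\ <\ n\pi\ <\ 1 .
\]
Again, all remaining probability goes to $\noeff$.
\begin{itemize}
\item Every literal has an action $\beta$ that leads to $\eff$ with probability $\frac12$. It has a second action $\gamma$, which leads surely from $x_j$ to $\bar x_j$, and from $\bar x_j$ to $\eff$.
\item In $\init$, action $\alpha$ leads to each of $x_1,\dots,x_n$ with probability $\pi$. For each clause there is a test action in $\init$, which leads to each literal of the clause with probability $\frac18$.
\end{itemize}
Every literal $c$ has $w_c^{\min}=\frac12$ and $w_c^{\max}=1$. We claim that the SPR causes are exactly the nonempty sets of literals that contain no complementary pair. By Remark~\ref{rem:excluded}, only sets of literals need to be considered.

Let $C$ contain no complementary pair. Then (M) holds via $\alpha$ and $\gamma$. Let $c\in C$ be $x_j$ or $\bar x_j$. In both cases, the effect probability from $x_j$ in $\cM_{C,c}$ is $\frac12$ under every scheduler. So in $\cM_{C,c}$ the effect probability is at most $(n-\frac12)\pi$ after $\alpha$, and at most $\frac38$ after a test action. Both values are below $w_c^{\min}=\frac12$. By Lemma~\ref{lem:SPR}, $C$ is an SPR cause.

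Now let $C$ satisfy (M) and contain both $x_j$ and $c=\bar x_j$. By (M), $c$ is a successor of a test action. In $\cM_{C,c}$, the effect can be reached surely from each of $x_1,\dots,x_n$. So $\alpha$ allows the effect probability $n\pi>\frac12$. A scheduler that takes the test action with a sufficiently small positive probability, and $\alpha$ otherwise, reaches $c$ and still has effect probability above $\frac12$. By Lemma~\ref{lem:SPR}, $C$ is not an SPR cause. This proves the claim.

If the formula is satisfiable, let $C$ be the set of true literals of a satisfying assignment. It contains $x_1$ and meets every clause. So each action of $\init$ leads to $C$ with probability at least $\min\{\pi,\frac18\}\geq\frac1{8n}$. By (Q1), all measures of $C$ are at least $\frac1{16n}$.

If the formula is unsatisfiable, every SPR cause $C$ misses some clause. The scheduler that takes the test action of this clause and then $\beta$ avoids $C$ and reaches $\eff$ with positive probability. By (Q2), all measures of $C$ are $0$. \qed
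\end{proof}

\subsection{Optimal pointwise SPR causes}
\label{sec:opt-pointwise}

The states of a pointwise SPR cause can be selected independently of each other. The argument of \cite[Section~5.3]{BFPZ22} shows that the states of $\cC$ that can be visited first form a recall- and ratio-optimal cause in this class. For the f-score, a reduction to stochastic games is given there, which yields the bound $\NP\cap\coNP$. In these games, one player only decides when to stop. This is what makes a polynomial-time algorithm possible.

\begin{theorem}
\label{thm:pointwise}
If $\cC\neq\varnothing$, then an f-score-optimal pointwise SPR cause can be computed in polynomial time.
\end{theorem}

\begin{proof}
Fix a rational $\vartheta\in(0,1]$. We first show how to find a pointwise SPR cause with f-score at least $\vartheta$, if there is one.

\paragraph{A stopping problem.}
We have $\fscore(C)\geq\vartheta$ if and only if
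\begin{equation}
\label{eq:linear}
2(1-\vartheta)\,\tp-\vartheta\,\fp-\vartheta\,\fn\ \geq\ 0
\end{equation}
under all schedulers. Indeed, the left-hand side is $0$ when $\fscore^{\sched}(C)$ is undefined. It is smallest when the effect probability is minimized after the first visit to $C$. Accordingly, let
\[
\pay(c)=(2-\vartheta)\,w_c^{\min}-\vartheta\qquad\text{for }c\in\cC.
\]
Let $\pay(s)=-\vartheta$ for $s\in\Eff$, and $\pay(s)=0$ for all other terminal states. For $C\subseteq\cC$, stop each path at its first state that is terminal or in $C$, and collect the payoff of that state. Paths that never stop have payoff $0$. Let $V_C(s)$ be the minimal expected payoff from $s$. Then \eqref{eq:linear} holds for all schedulers if and only if $V_C(\init)\geq0$.

By Lemma~\ref{lem:pointwise}, no state of $\cC$ is terminal or lies in an end component. So stopping in $C$ does not change the end components. We collapse each maximal end component into one state, which keeps the outgoing actions and gets an extra action to a fresh terminal state with payoff $0$. This standard quotient preserves the achievable probabilities of the states where paths stop (see \cite[Appendix~A]{BFPZ22}), and hence all values $V_C(\init)$. From now on, we assume that there are no end components.

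For $U\colon S\to\mathbb{R}$ and non-terminal $s$, let
\[
(TU)(s)=\min_{\alpha}\sum_{s'}P(s,\alpha,s')\,U(s'),
\]
where $\alpha$ ranges over the actions enabled in $s$. Define $(B_CU)(s)=\pay(s)$ if $s$ is terminal or in $C$, and $(B_CU)(s)=(TU)(s)$ otherwise. The operator $B_C$ is monotone. As there are no end components, $V_C$ is its unique fixed point, its iterates converge to $V_C$ from every $U$, and $V_C$ is computable by linear programming \cite{BT91}. Thus
\begin{equation}
\label{eq:compare}
U\leq B_CU\ \Longrightarrow\ U\leq V_C,
\qquad
U\geq B_CU\ \Longrightarrow\ U\geq V_C .
\end{equation}

\paragraph{Finding the best stopping set.}
Let $C_0=\cC$, and for $j\geq0$ let
\[
V_j=V_{C_j},\qquad C_{j+1}=\{c\in C_j:\pay(c)\geq(TV_j)(c)\}.
\]
The function $B_{C_{j+1}}V_j$ agrees with $V_j$ except on the removed states, where it is larger. So $V_j\leq V_{j+1}$ by \eqref{eq:compare}. For some $j\leq|\cC|$ we have $C_{j+1}=C_j$. Call this set $C^*$, and let $V^*=V_{C^*}$.

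For $c\in C^*$ we have $V^*(c)=\pay(c)\geq(TV^*)(c)$. If $c$ was removed from $C_i$, then
\[
V^*(c)=(TV^*)(c)\geq(TV_i)(c)>\pay(c).
\]
Hence $V^*(c)=\max\{\pay(c),(TV^*)(c)\}$ for all $c\in\cC$. It follows that $V^*\geq B_CV^*$, and so $V^*\geq V_C$, for every $C\subseteq\cC$.

If $V^*(\init)<0$, no pointwise SPR cause meets the threshold. Otherwise $C^*\neq\varnothing$, because $V_\varnothing(\init)<0$. We then delete the states of $C^*$ that cannot be visited first in the original MDP. This leaves the event $\Diamond C^*$ unchanged and gives a pointwise SPR cause with f-score at least $\vartheta$.

\paragraph{Optimization.}
By Lemma~\ref{lem:pointwise}, the f-score of each pointwise SPR cause is computable in polynomial time. So these f-scores are rationals with denominators at most $2^N$, where $N$ is polynomial in the size of $\cM$. Distinct ones differ by at least $2^{-2N}$. We perform a binary search for $\vartheta$ in $[0,1]$. Throughout, we keep a cause whose f-score is at least the lower end of the current interval, starting with any singleton from $\cC$. After $2N+1$ steps, this cause is optimal. \qed
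\end{proof}

\section{Conclusion}

For MDPs with sets of states as causes and effects, each problem in Table~\ref{tab:results} is now either solvable in polynomial time or complete for NP, coNP or $\SigmaTwo$. For Markov chains, checking a GPR cause is in P and the threshold problems are NP-complete \cite{BFPZ22}. Nondeterminism thus raises both by one level of the polynomial hierarchy.

\smallskip\noindent\emph{Choice of definition.}
SPR causes and pointwise SPR causes coincide in Markov chains, and in MDPs both are GPR causes. Unless $\PTIME=\NP$, only the pointwise notion can be optimized efficiently. This is a reason to prefer it in applications.

\smallskip\noindent\emph{Small margins.}
In the instances of Theorem~\ref{thm:coNP}, the maximum of $\Delta^{\sched}(C)$ is exponentially close to $0$. The theorem therefore concerns the exact GPR condition, and does not rule out efficient tests for causes that satisfy it by a clear margin.

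\smallskip\noindent\emph{Future directions.}
The reduction for Theorem~\ref{thm:Sigma2} uses probabilities written in binary. Simulating them by coin flips adds states that are themselves cause candidates, and we have not determined whether $\SigmaTwo$-hardness persists for fair coins. We have also not treated the problems for path properties raised in \cite{BPZ24}.

\begin{thebibliography}{99}

\bibitem{BDHM25}
Bach, E., Disser, Y., Huiberts, S., Mosis, N.: An unconditional lower bound for the active-set method in almost-linear programming. arXiv:2507.16648 (2025)

\bibitem{BFPZ22}
Baier, C., Funke, F., Piribauer, J., Ziemek, R.: On probability-raising causality in Markov decision processes. In: FoSSaCS 2022. LNCS, vol.~13242, pp.~40--60 (2022). Section numbers refer to the extended version, arXiv:2201.08768

\bibitem{BKPZ25}
Baier, C., Kl\"uppelholz, S., Piribauer, J., Ziemek, R.: Formal quality measures for predictors in Markov decision processes. In: AAAI 2025. arXiv:2412.11754

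\bibitem{BPZ24}
Baier, C., Piribauer, J., Ziemek, R.: Foundations of probability-raising causality in Markov decision processes. Log. Methods Comput. Sci. \textbf{20}(1), 4:1--4:66 (2024)

\bibitem{BKLPR02}
Berman, P., Karpinski, M., Larmore, L.L., Plandowski, W., Rytter, W.: On the complexity of pattern matching for highly compressed two-dimensional texts. J. Comput. Syst. Sci. \textbf{65}(2), 332--350 (2002)

\bibitem{BT91}
Bertsekas, D.P., Tsitsiklis, J.N.: An analysis of stochastic shortest path problems. Math. Oper. Res. \textbf{16}(3), 580--595 (1991)

\bibitem{BMZ09}
Bokanowski, O., Maroso, S., Zidani, H.: Some convergence results for Howard's algorithm. SIAM J. Numer. Anal. \textbf{47}(4), 3001--3026 (2009)

\bibitem{GJ79}
Garey, M.R., Johnson, D.S.: Computers and Intractability. Freeman (1979)

\bibitem{GHOT13}
G\"artner, B., Helbling, C., Ota, Y., Takahashi, T.: Large shadows from sparse inequalities. arXiv:1308.2495 (2013)

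\bibitem{KM72}
Klee, V., Minty, G.J.: How good is the simplex algorithm? In: Inequalities III, pp.~159--175. Academic Press (1972)

\bibitem{KY76}
Knuth, D.E., Yao, A.C.: The complexity of nonuniform random number generation. In: Algorithms and Complexity: New Directions and Recent Results, pp.~357--428. Academic Press (1976)

\bibitem{MT11}
Mannor, S., Tsitsiklis, J.N.: Mean-variance optimization in Markov decision processes. In: ICML 2011. arXiv:1104.5601

\bibitem{Matsui96}
Matsui, T.: NP-hardness of linear multiplicative programming and related problems. J. Global Optim. \textbf{9}(2), 113--119 (1996)

\bibitem{OI25}
Oura, R., Ito, Y.: Probability-raising causality for uncertain parametric Markov decision processes with PAC guarantees. In: UAI 2025. arXiv:2507.07319

\bibitem{PV91}
Pardalos, P.M., Vavasis, S.A.: Quadratic programming with one negative eigenvalue is NP-hard. J. Global Optim. \textbf{1}(1), 15--22 (1991)

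\bibitem{Puterman}
Puterman, M.L.: Markov Decision Processes. Wiley (1994)

\bibitem{Reichenbach56}
Reichenbach, H.: The Direction of Time. University of California Press (1956)

\bibitem{RW12}
Reisinger, C., Witte, J.H.: On the use of policy iteration as an easy way of pricing American options. SIAM J. Financial Math. \textbf{3}, 459--478 (2012)

\bibitem{SU02}
Schaefer, M., Umans, C.: Completeness in the polynomial-time hierarchy: a compendium. SIGACT News \textbf{33}(3), 32--49 (2002). Updated 2008

\bibitem{Suppes70}
Suppes, P.: A Probabilistic Theory of Causality. North-Holland (1970)

\end{thebibliography}

\appendix

\section{Omitted proofs of Section~\ref{sec:causes}}
\label{app:causes}

\begin{proof}[of Lemma~\ref{lem:pointwise}]
Let $\tsched$ be an MD-scheduler that minimizes the effect probability from every state. For $c\in\cC$, apply (S) for $\{c\}$ to a scheduler that reaches $c$ with positive probability and then follows $\tsched$. This shows $w_c^{\min}>0$.

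Let $C$ be a pointwise SPR cause, and let $\sched$ reach $C$ with positive probability. Let $\sched'$ follow $\sched$ until $C$ is visited, and $\tsched$ from then on. For each $c\in C$ with $\Pr^{\sched'}(\Diamond c)>0$, the fact that $c\in\cC$ gives
\[
w_c^{\min}=\Pr^{\sched'}(\Diamond\Eff\mid\Diamond c)>\Pr^{\sched'}(\Diamond\Eff).
\]
The value $\Pr^{\sched'}(\Diamond\Eff\mid\Diamond C)$ is a weighted average of such values $w_c^{\min}$. So $\Delta^{\sched'}(C)<0$. Passing from $\sched'$ to $\sched$ leaves $\fn$ and $\tn$ unchanged, does not decrease $\tp$, and does not increase $\fp$. By \eqref{eq:Delta}, $\Delta^{\sched}(C)<0$. \qed
\end{proof}

\section{Omitted proofs of Section~\ref{sec:check}}
\label{app:check}

\begin{proof}[of Lemma~\ref{lem:SPR}]
Fix $c\in C$ and write $\psi=(\neg C)\Until c$. For a scheduler $\sched$ of $\cM$ with $p=\Pr^{\sched}(\psi)>0$, let
\[
u=\Pr^{\sched}(\Diamond\Eff\mid\psi),\qquad z=\Pr^{\sched}(\neg\psi\wedge\Diamond\Eff).
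\]
The inequality in (S) reads $u>pu+z$, that is, $(1-p)u>z$. Change $\sched$ from the first visit to $C$ onwards, so that it minimizes the effect probability if that visit is to $c$, and maximizes it otherwise. This preserves $p$, does not increase $u$, and does not decrease $z$. So it suffices to check (S) at $c$ for schedulers of this form. Their triples $(p,u,z)$ are exactly the triples of the schedulers of $\cM_{C,c}$ that reach $c$. In $\cM_{C,c}$, the event $\psi$ coincides with $\Diamond c$, which proves the lemma. \qed
\end{proof}

\begin{proof}[of Lemma~\ref{lem:estimates}]
For an affine function $F=F_0+\sum_iF_iy_i$, let $\|F\|=\sum_{i=0}^n|F_i|$. Then $|F(y)|\leq\|F\|$ on $\cK$. We have
\[
\|Z\|\leq2\mu\Gamma\leq\frac18,\qquad
\|Y\|\leq\frac{\mu^2}{4}+\frac{1/4+\eps}{1-\eps^2}\leq1 .
\]
Since $\TP+\FN=\frac12+\delta y_n-\delta Z$, (c) follows.

Each of $\TP,\FP,\FN,\TN$ is within $2\delta$ of the constant $\frac14$ in this norm. So $F^a,F^b,F^{\eff}$ are within $3\delta$ of the constants $\frac14,\frac14,\frac14$ if $w=0$, and of $\frac18,\frac38,\frac14$ if $w=\frac13$. In particular, $|F_i^q|\leq3\delta$ for $i\geq1$, which gives (a). The probability $F_0^q-4n\delta$ is within $7n\delta$ of the respective constant, and $7n\delta\leq7\cdot2^{-n-12}<\frac1{72}$. This gives (b).

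All listed probabilities are therefore nonnegative. On each level, they sum to at most $\frac12+21\cdot2^{n+2}\delta<1$. As $F^a+F^b+F^{\eff}=1-\TN$, in $\init$ they sum to at most
\[
\tfrac18+\tfrac34+2\delta-12n\delta<1 .
\]
Acyclicity is clear. All numbers have $O(n\log(16\Gamma))$ bits and are computable in polynomial time. \qed
\end{proof}

\end{document}
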